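\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tr}{Tr}

\title[Prime denominators in real quadratic fields]{Prime Denominators in Real Quadratic Number Fields: Exponents beyond $1/6$}
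\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baier and Mazumder asked how well a pair of real numbers can be approximated by the two conjugates of a fraction $p/q$ in a real quadratic field when $q$ is prime. For class number 1 and under a Diophantine restriction, they obtained the error $\NN(q)^{-1/2-\nu+\varepsilon}$ with $\nu=1/8$. Later work gave $\nu=7/44$, and $\nu=1/6$ under the generalized Riemann Hypothesis. We prove two results for arbitrary real quadratic fields. The first gives an exponent that depends on the Diophantine type of the pair. It is at least $1/6$ for every pair not coming from the field, and it increases to $3/14$ for an explicit class of well approximable pairs. The proof combines a factorable weight on the approximation error with a lower bound sieve and the recently proved zero-free half-plane for Dirichlet $L$-functions. The second result is that on every line in the plane, without any Diophantine condition on the line, almost every point has the optimal exponent $\nu=1/2$.
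\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{History}
For an irrational number $\alpha$, one expects infinitely many primes $p$ with $\|\alpha p\|\le p^{-\theta+\varepsilon}$ when $\theta=1$. Vinogradov \cite{Vin} proved this for $\theta=1/5$ and Vaughan \cite{Vau} for $\theta=1/4$. Harman's sieve led to $3/10$ and $7/22$ (see \cite{Har}). With the help of Kloosterman sums, Heath-Brown and Jia \cite{HJ} reached $16/49$ and Matom\"aki \cite{Mat} reached $1/3$. The last value is also what the generalized Riemann Hypothesis (GRH) is known to give.

Baier and Mazumder \cite{BM} took up the question for a real quadratic field $\K$ with ring of integers $\OO$ and embeddings $\sigma_1,\sigma_2$. For $x=(x_1,x_2)\in\R^2$, let $\nu(x)$ be the supremum of all $\nu$ such that infinitely many prime ideals $\fp$ have a generator $q$ with
$$
\left|x_i-\frac{\sigma_i(p)}{\sigma_i(q)}\right|\le \NN(\fp)^{-1/2-\nu}\quad\mbox{ for } i=1,2
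$$
for some $p\in\OO$. A classical exponent $\theta$ corresponds to $\nu=\theta/2$, and the conjecture is that $\nu(x)\ge 1/2$ unless $x$ comes from an element of $\K$.

The main theorem of \cite{BM} concerns $\mathbb{Q}(\sqrt d)$ with $d\equiv 3\bmod 4$ and class number 1. It states that $\nu(x)\ge (1/8-\eta)/(1+2\eta)$ for so-called $\eta$-good pairs. Baier, Mazumder and Technau \cite{BMT} raised $1/8$ to $7/44$, and Baier and Molla \cite[section 12]{BMo} indicated how the restriction to good pairs in \cite{BM} can be removed. Assuming GRH, Baier, Das and Molla \cite{BDM} obtained $1/6$ for all real quadratic fields. Over $\mathbb{F}_q(T)$, Molla \cite{Mol} recently went beyond Matom\"aki's exponent. One of his results, deduced from Weil's theorem, is the exponent $(1+\tau)/(3+\tau)$ for elements with irrationality exponent $2+\tau\le 3$.

On the metrical side, Palmer \cite{Pal} proved a Duffin--Schaeffer theorem for number fields, which concerns Lebesgue measure on the whole space. Rational approximation with prime constraints on lines was studied by Baier and Ghosh \cite{BG} under a Diophantine condition on the line.

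\subsection{Notations}
\begin{itemize}
\item $\K$ is any real quadratic field, $D$ its discriminant, $h_{\K}$ its class number and $\epsilon>1$ its fundamental unit.
\item We identify $\gamma\in\K$ with $(\sigma_1(\gamma),\sigma_2(\gamma))\in\R^2$ and multiply in $\R^2$ coordinatewise. For $y\in\R^2$ we put $|y|:=\max|y_i|$, $\NN(y):=|y_1y_2|$ and $\Tr(y):=y_1+y_2$.
\item We write $e(t):=e^{2\pi it}$ and $\hat W(h):=\int_{\R^2}W(y)e(-\Tr(hy))\,dy$.
\item Ideals are non-zero, and integral unless called fractional. A fractional ideal $\fa$ is a lattice of covolume $\sqrt D\,\NN(\fa)$ with dual lattice $\fa^*=(\sqrt D\,\OO)^{-1}\fa^{-1}$.
\item $\mu$, $\varphi$ and $\tau$ are the M\"obius, Euler and divisor functions on ideals. A character modulo $\fq$ is a character of $(\OO/\fq)^\times$, extended by zero to $\OO$. It need not be trivial on units. The principal character is $\chi_0$.
\item An element $a\in\K^\times$ is {\it balanced} if $|\sigma_1(a)|\asymp|\sigma_2(a)|$. Multiplying by a power of $\epsilon$ shows that every principal fractional ideal has a balanced generator.
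\item $X$ tends to infinity. Implied constants may depend on $\K$ and on all parameters that have been fixed.
\end{itemize}

\subsection{Good approximations}
The {\it denominator} of $\gamma\in\K$ is the ideal $(\OO+\gamma\OO)^{-1}$. We denote its norm by $Q(\gamma)$ and the largest natural number dividing it by $Z(\gamma)$.

\begin{Definition}\label{good}
Let $w\ge1$ and $\eta>0$. A pair $x\in\R^2\setminus\K$ is $(w,\eta)$-good if there is a sequence of elements $\gamma\in\K$ along which
$$
Q(\gamma)\to\infty,\qquad |x-\gamma|\ll Q(\gamma)^{-w},\qquad Z(\gamma)\ll Q(\gamma)^{\eta}.
$$
\end{Definition}

For $w=1$ and the fields considered in \cite{BM}, this is the notion of an $\eta$-good pair, except that we allow a constant factor in the approximation. Baier and Mazumder asked whether some pair fails to be $\eta$-good for some $\eta$. Once the constant factor is allowed, none does.

\begin{Proposition}\label{allgood}
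Every $x\in\R^2\setminus\K$ is $(1,\eta)$-good for every $\eta>0$.
\end{Proposition}

\subsection{Main results}

\begin{Theorem}\label{main}
Let $\K$ be a real quadratic field, $w\ge1$ and $0<\eta\le1/4$. If $x$ is $(w,\eta)$-good, then
$$
\nu(x)\ge\min\left\{\frac{2w-1}{4w+2},\ \frac{1-2\eta}{4-4\eta},\ \frac{3}{14}\right\}.
$$
\end{Theorem}

The first entry of the minimum corresponds to Molla's function field exponent with $\tau=2w-2$. The second can be omitted if $\eta\le1/8$, which covers the whole range in which the theorem of \cite{BM} is non-trivial. Together with Proposition \ref{allgood}, we get the following.

\begin{Corollary}
Let $x\in\R^2\setminus\K$.
\begin{itemize}
\item[(i)] If $x$ is $(5/4,1/8)$-good, then $\nu(x)\ge3/14$.
\item[(ii)] If $x$ is $(w,\eta)$-good for some $w>1$ and $\eta<1/4$, then $\nu(x)>1/6$.
\item[(iii)] In all cases, $\nu(x)\ge1/6$.
\end{itemize}
\end{Corollary}

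For example, take $\K=\mathbb{Q}(\sqrt3)$ and $\varpi=7+2\sqrt3$, which has norm $37$, and let $x=\sum_{k\ge0}\pm\varpi^{-4^k}\in\R^2$ with any choice of signs. The partial sums have $Z=1$, and $(7-2\sqrt3)^4>37^{5/4}$. Hence $\nu(x)\ge3/14$.

Our second theorem gives the conjectured exponent. One of the two numbers $x_1,x_2$, or any one linear relation between them, may be prescribed arbitrarily.

\begin{Theorem}\label{lines}
Let $\K$ be a real quadratic field and $\mathcal L$ any affine line in $\R^2$. Then $\nu(x)=1/2$ for almost all $x\in\mathcal L$, with respect to length.
\end{Theorem}

We do not obtain an exponent larger than $1/6$ for {\it every} pair. For an individual badly approximable pair, for instance, Theorem \ref{main} gives only $1/6$.

Apart from classical tools, the proof of Theorem \ref{main} uses the following theorem from the 2026 preprint \cite{OAI} (see also \cite{Liu}).

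\begin{Theorem}[Quasi-Riemann Hypothesis]\label{QRH}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{Theorem}

It enters only in Lemma \ref{dichotomy}, where any constant below $1$ would do in place of $7/8$. Proposition \ref{allgood} and Theorem \ref{lines} do not depend on it.

As in \cite{BDM} and \cite{Mol}, we turn the problem into a congruence $q\equiv gv$ modulo the denominator of an approximation $\gamma$, where $v$ has to be small. Since we only need a lower bound, we may choose the weight on $v$, and we let $v$ be a product of many factors. In a type II sum, these factors can be shared out between the two variables so that both mean values have the optimal length. One factor is a rational integer, which lets us use Theorem \ref{QRH} although our characters correspond to Hecke characters of infinite order.

Sharing out flexible factors is familiar from Iwaniec's well-factorable weights \cite{Iwa}. Estimating one short factor pointwise and the rest in mean square is a standard device, prominent in \cite{MR}. The sieve is a variant of Harman's \cite{Har}, arranged in the manner of Ford and Maynard \cite{FM}.

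\section{Smoothed setup}\label{setup}
Let $f\ge0$ be smooth, supported in $[1/2,1]$ and not identically zero. Let $\psi\ge0$ be smooth and compactly supported with $\sum_{n\in\Z}\psi(t+2n\log\epsilon)=1/2$ for all real $t$. We set
$$
W(y):=f(\NN(y))\,\psi(\log|y_1/y_2|).
$$
This is a smooth function on $\R^2$ whose support is compact and avoids the axes. The units are $\pm\epsilon^n$, so for every principal ideal $\fa$,
\begin{equation}\label{unfold}
\sum_{(z)=\fa}W(z/\sqrt X)=f(\NN(\fa)/X).
\end{equation}

Until the end of section \ref{conclusion}, $x$, $w$ and $\eta$ are as in Theorem \ref{main}. We fix a natural number $J$ and a real number $\theta$ with
\begin{equation}\label{theta}
\frac13\le\theta<\frac37,\qquad w(1-\theta)\ge\frac{1+\theta}2,\qquad \eta(1-\theta)\le\frac12-\theta,
\end{equation}
and we put $\kappa:=(1/2-\theta)/(J+1)$. Let $\gamma$ run through the sequence in Definition \ref{good}, let $\fq$ be its denominator, and write $Q=Q(\gamma)$ and $Z=Z(\gamma)$. We define $X$, $P$ and $V$ by
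$$
Q=X^{1-\theta-\kappa},\qquad P:=X^\kappa,\qquad V:=X^{1/2-\theta}.
$$
Then
\begin{equation}\label{para}
V=P^{J+1},\qquad Q=X^{1/2}P^J,\qquad Z\ll VP^{-\eta},\qquad Z^2\ll X^\theta,
\end{equation}
where the last two relations follow from \eqref{theta}.

The ideal $\fq$ has $O(\log X)$ prime factors. By the prime ideal theorem for ideal classes, every class therefore contains an ideal of norm $X^{o(1)}$ coprime to $\fq$. Let $\fc_0$ be such an ideal in the class of $\fq$, and let $\lambda$ be a balanced generator of $\fc_0\fq^{-1}$. Since $\lambda\in\fq^{-1}=\OO+\gamma\OO$, there is $g\in\OO$ with
\begin{equation}\label{lambda}
g\gamma\equiv\lambda\bmod\OO,\qquad\mbox{and}\qquad |\lambda|\le Q^{-1/2}X^{o(1)}.
\end{equation}
Both $\lambda$ and $\gamma$ have denominator $\fq$, so $g$ is coprime to $\fq$.

We now form the random element
$$
v:=\ell v_0v_1\cdots v_J
$$
from independent factors, all restricted to be coprime to $\fq$:
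\begin{itemize}
\item $\ell\le P$ is a natural number, with probability proportional to $\Lambda(\ell)$;
\item $v_0\in\OO$ has probability proportional to $W(v_0/\sqrt V)$;
\item for $1\le j\le J$, $v_j\in\OO$ has probability proportional to $W(v_j/\sqrt P)$.
\end{itemize}
The three normalizing sums are $PX^{o(1)}$, $VX^{o(1)}$ and $PX^{o(1)}$, by the prime number theorem and Lemma \ref{PV} below. We always have
\begin{equation}\label{vsize}
|v|\ll P^{J+3/2}.
\end{equation}
For a character $\chi$ modulo $\fq$, we denote the expected values of $\chi(\ell)$, $\chi(v_0)$ and $\chi(v_1)$ by $L(\chi)$, $A(\chi)$ and $B(\chi)$.

We shall compare the non-negative weights
$$
\omega(\fa):=\sum_{(z)=\fa}W(z/\sqrt X)\chi_0(z),\qquad
\tilde\omega(\fa):=\varphi(\fq)\sum_{(z)=\fa}W(z/\sqrt X)\,\mathrm{Prob}(z\equiv gv\bmod\fq).
$$
Both are supported on principal ideals coprime to $\fq$ with $X/2\le\NN(\fa)\le X$. By orthogonality, their difference $\Delta:=\tilde\omega-\omega$ satisfies
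\begin{equation}\label{diff}
\Delta(\fa)=\sum_{\chi\ne\chi_0}\overline{\chi(g)L(\chi)A(\chi)B(\chi)^J}\sum_{(z)=\fa}W(z/\sqrt X)\chi(z).
\end{equation}
Theorem \ref{main} will be deduced from the following.

\begin{Theorem}\label{lower}
For large $X$ we have $\sum_{\fp}\tilde\omega(\fp)\gg X/\log X$.
\end{Theorem}

\section{Poisson summation and character sums}
A non-zero element $a$ of a fractional ideal $\fa$ satisfies $|a|\ge\NN(\fa)^{1/2}$. Hence, for every $Y>0$, a coset of $\fa$ has $O(1+Y^2/\NN(\fa))$ points in the square $|y|\le Y$, and
\begin{equation}\label{count}
\#\{a\in\fa:\ 0<|a|\le Y\}\ll Y^2/\NN(\fa).
\end{equation}

\begin{Lemma}\label{mean}
For any ideal $\fa$, any $U\ge1$ and any complex numbers $c_a$,
$$
\sum_{\chi\bmod\fa}\Big|\sum_{a\in\OO,\ |a|^2\le U}c_a\chi(a)\Big|^2\ll(\NN(\fa)+U)\sum_a|c_a|^2.
$$
\end{Lemma}

\begin{proof}
Use orthogonality, and then the Cauchy--Schwarz inequality in each residue class. A class contains $O(1+U/\NN(\fa))$ of the elements $a$.
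\end{proof}

\begin{Lemma}\label{PV}
Let $\chi$ be a character modulo $\fq$ of conductor $\ff$, and let $U\ge1$. Then
$$
\sum_{a\in\OO}W(a/\sqrt U)\chi(a)=1_{\chi=\chi_0}\cdot\frac{\hat W(0)}{\sqrt D}\cdot\frac{\varphi(\fq)}{Q}\cdot U+O\big(\tau(\fq)\NN(\ff)^{1/2}\big).
$$
\end{Lemma}

\begin{proof}
Let $\chi'$ be the primitive character inducing $\chi$. By M\"obius inversion and Poisson summation, the sum equals
$$
\sum_{\substack{\fe\mid\fq\\(\fe,\ff)=1}}\frac{\mu(\fe)U}{\sqrt D\,\NN(\fe\ff)}\sum_{h\in(\fe\ff)^*}\hat W(\sqrt Uh)G(h),\qquad G(h):=\sum_{a\in\fe/\fe\ff}\chi'(a)e(\Tr(ha)).
$$
Since $\fe/\fe\ff\cong\OO/\ff$, the sum $G(h)$ is a Gauss sum of a primitive character. Thus $|G(h)|\le\NN(\ff)^{1/2}$, and $G(0)=0$ unless $\chi=\chi_0$. The terms $h=0$ give the main term. By \eqref{count} and the rapid decay of $\hat W$, we have $\sum_{h\ne0}|\hat W(\sqrt Uh)|\ll\NN(\fe\ff)/U$, which gives the error term.
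\end{proof}

\begin{Lemma}\label{dichotomy}
Every character $\chi\ne\chi_0$ modulo $\fq$ satisfies one of the following.
\begin{itemize}
\item[(i)] $L(\chi)\ll P^{-1/8}X^{o(1)}$.
\item[(ii)] $\chi$ is induced by a character modulo $Z\OO$, and $A(\chi)\ll P^{-\eta}X^{o(1)}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The restriction of $\chi$ to $\Z$ is a Dirichlet character modulo $Q$. If it is non-principal, then Theorem \ref{QRH} and the explicit formula \cite[chapter 19]{Dav} give
$$
\sum_{\ell\le P}\Lambda(\ell)\chi(\ell)\ll P^{7/8}\log^2X,
$$
which implies (i).

Suppose that the restriction is principal. Write $\fq=Z\fq_1$. No rational prime divides $\fq_1$, so every residue class modulo $\fq_1$ contains a rational integer. Every element of $1+Z\OO$ is therefore congruent to a rational integer modulo $\fq$. It follows that $\chi$ is trivial on the kernel of $(\OO/\fq)^\times\to(\OO/Z\OO)^\times$, so it is induced by a character modulo $Z\OO$. Lemma \ref{PV} now gives $A(\chi)\ll ZV^{-1}X^{o(1)}$, and (ii) follows from \eqref{para}.
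\end{proof}

\section{Treatment of the type II sum}

\begin{Proposition}\label{typeII}
There is a constant $c>0$ such that, for all coefficients $a_\fm,b_\fn\ll X^{o(1)}$,
$$
\sum_{X^\theta<\NN(\fm)\le X^{1-\theta}}\ \sum_{\fn}a_\fm b_\fn\Delta(\fm\fn)\ll X^{1-c}.
$$
\end{Proposition}

\subsection{Initial transformations}
It suffices to treat the terms with $\fm$ in a fixed ideal class and $M<\NN(\fm)\le2M$, where $X^\theta\le M\le X^{1-\theta}$. Then $\fn$ lies in the inverse class and has norm $\asymp N:=X/M$. We choose ideals $\fc_1,\fc_2$ of norm $X^{o(1)}$, coprime to $\fq$, such that all $\fm\fc_1$ and $\fn\fc_2$ are principal. We fix balanced generators $k$ of $\fc_1\fc_2$ and $m$ of each $\fm\fc_1$.

The generators of $\fm\fn$ are the numbers $z=mn/k$, where $n$ runs over the generators of $\fn\fc_2$. If $W(z/\sqrt X)\ne0$, then $n$ is balanced, so we may impose $|n|^2\le NX^{o(1)}$. Fourier inversion in the variables $\log|y_1|$, $\log|y_2|$ gives
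$$
W(y)=\int_{\R^2}\widetilde W(t_1,t_2)|y_1|^{it_1}|y_2|^{it_2}\,dt_1dt_2\qquad(y_1y_2\ne0)
$$
with a Schwartz function $\widetilde W$. This separates $m$ from $n$. In view of \eqref{diff}, it remains to bound
$$
\Sigma:=\sum_{\chi\ne\chi_0}\big|L(\chi)A(\chi)B(\chi)^JS(\chi)T(\chi)\big|,
$$
where
$$
S(\chi):=\sum_{0<|m|^2\le MX^{o(1)}}a'_m\chi(m),\qquad T(\chi):=\sum_{0<|n|^2\le NX^{o(1)}}b'_n\chi(n).
$$
Here the coefficients are $\ll X^{o(1)}$ and supported on elements coprime to $\fq$. The problem is now symmetric in $M$ and $N$, so we may assume $X^\theta\le N\le X^{1/2}$.

\subsection{Applying Cauchy--Schwarz}
Since $X^\theta=X^{1/2}P^{-J-1}$, there is $j\in\{0,\dots,J\}$ with
$$
X^{1/2}P^{-j-1}\le N\le X^{1/2}P^{-j}.
$$
By \eqref{para}, this choice ensures that
\begin{equation}\label{balance}
VP^jN\ge Q\quad\mbox{ and }\quad P^{J-j}M\ge Q.
\end{equation}
Multiplying out, we have
$$
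A(\chi)B(\chi)^jT(\chi)=\frac1{VP^j}\sum_{0<|a|^2\le VP^jNX^{o(1)}}c_a\chi(a).
$$
Here $c_a\ll X^{o(1)}$, by the divisor bound for ideals and because an ideal has $O(\log X)$ generators of size at most $X$. Lemma \ref{mean} and \eqref{balance} yield
$$
\sum_\chi|A(\chi)B(\chi)^jT(\chi)|^2\ll\Big(1+\frac Q{VP^jN}\Big)N^2X^{o(1)}\ll N^2X^{o(1)}.
$$
In the same way,
$$
\sum_\chi|B(\chi)^{J-j}S(\chi)|^2\ll\Big(1+\frac Q{P^{J-j}M}\Big)M^2X^{o(1)}\ll M^2X^{o(1)}.
$$
The factor $L(\chi)$ has not been used so far. By Cauchy--Schwarz, the characters in case (i) of Lemma \ref{dichotomy} therefore contribute $\ll X^{1+o(1)}P^{-1/8}$ to $\Sigma$.

For the characters in case (ii), we use $|L(\chi)|,|B(\chi)|\le1$, the pointwise bound for $A(\chi)$, and Lemma \ref{mean} with modulus $Z\OO$. Their contribution is
$$
\ll P^{-\eta}X^{o(1)}\big((Z^2+M)M(Z^2+N)N\big)^{1/2}\ll X^{1+o(1)}P^{-\eta},
$$
since $Z^2\ll X^\theta\le N\le M$. This proves Proposition \ref{typeII} for any $c<\kappa\min\{1/8,\eta\}$.

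\subsection{Removing cross conditions}\label{cross}
In the sieve, $\fm$ and $\fn$ will be products of tuples ${\bf m}$ and ${\bf n}$ of ideals, of bounded length. The tuples will be linked by a bounded number of conditions $i({\bf m})\le j({\bf n})$ or their negations, where $i$ and $j$ take integer values in $[0,X^2]$. For such integers,
$$
1_{i\le j}=\int_0^1e((j-i)t)\sum_{0\le k\le X^2}e(-kt)\,dt,
$$
and the sum over $k$ has $L^1$-norm $O(\log X)$. Each ideal comes from at most $X^{o(1)}$ tuples. Proposition \ref{typeII} thus remains valid, with a smaller $c$, in the presence of these conditions.

\section{Bounding the type I sum}

\begin{Proposition}\label{typeI}
If $\NN(\fm)\le X^\theta$, then $\sum_\fn\Delta(\fm\fn)\ll X^{-10}$.
\end{Proposition}

\begin{proof}
We may assume $(\fm,\fq)=1$. The sum equals $\sum_{z\in\fm}W(z/\sqrt X)\Phi(z)$, where
$$
\Phi(z):=\varphi(\fq)\,\mathrm{Prob}(z\equiv gv\bmod\fq)-\chi_0(z).
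$$
This function is bounded by $Q$ and has mean zero on $\fm/\fm\fq\cong\OO/\fq$. We apply Poisson summation modulo $\fm\fq$. The zero frequency vanishes. Since $\NN(\fm\fq)\le X/P$, every other frequency $h\in(\fm\fq)^*$ satisfies $\sqrt X|h|\gg P^{1/2}$. The claim follows from \eqref{count} and the rapid decay of $\hat W$.
\end{proof}

\section{A lower bound sieve}
In this section we prove Theorem \ref{lower}. The letter $\fa$ always denotes an ideal with $X/2\le\NN(\fa)\le X$.

\subsection{A minorant for the primes}
Put $Y:=X^{1-2\theta}$. Since $\theta<3/7$, we have $Y>X^{1/7}$ and $Y^3>X^\theta$. An ideal is {\it rough} if all its prime factors have norm at least $Y$, and $\rho$ denotes the indicator function of the rough ideals. We call an ideal {\it small}, {\it medium} or {\it large} according as its norm lies in $[1,X^\theta]$, $(X^\theta,X^{1-\theta}]$ or $(X^{1-\theta},\infty)$.

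Let $k_j(\fa)$ be the number of small square-free divisors of $\fa$ with exactly $j$ prime factors. We define
$$
F(\fa):=\rho(\fa)\Big(1-k_1(\fa)+\frac25k_2(\fa)\Big),\qquad
F_0(\fa):=\begin{cases}F(\fa)&\mbox{if $\fa$ has no medium divisor,}\\0&\mbox{otherwise.}\end{cases}
$$

Suppose that $\fa$ is rough and has no medium divisor. In every factorization of $\fa$ into two ideals, one factor is then small and the other large. A small divisor has at most two prime factors, counted with multiplicity, so $\fa$ has at most five. If $\fa$ is composite, then $1\le k_1\le5$, and
$$
F(\fa)\le1-k_1+\frac{k_1(k_1-1)}5=\frac{(k_1-1)(k_1-5)}5\le0.
$$
If $\fa$ is prime, then $F_0(\fa)=1$. Consequently,
\begin{equation}\label{minorant}
\sum_\fp\tilde\omega(\fp)\ge\sum_\fa F_0(\fa)\tilde\omega(\fa).
\end{equation}

\subsection{Comparing the two weights}

\begin{Lemma}\label{compare}
We have $\sum_\fa F_0(\fa)\Delta(\fa)\ll X^{1-c}$ for some $c>0$.
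\end{Lemma}

\begin{proof}
We number the prime ideals in order of non-decreasing norm, and treat $F$ and $F-F_0$ separately.

By M\"obius inversion,
$$
F(\fa)=\sum_{\fd\fe\fb=\fa}\xi(\fd)\mu(\fe),
$$
where $\xi$ is bounded and supported on small rough ideals, and $\fe$ runs over products of distinct prime ideals of norm less than $Y$. The terms with $\fd\fe$ small are covered by Proposition \ref{typeI}. In the other terms we write $\fe=\fe_1\fe_2$, where $\fe_1$ is the shortest initial segment of the prime factors of $\fe$ for which $\fd\fe_1$ is not small. Then $X^\theta<\NN(\fd\fe_1)\le X^\theta Y=X^{1-\theta}$. The only condition linking $(\fd,\fe_1)$ with $(\fe_2,\fb)$ is that the last prime factor of $\fe_1$ precedes all prime factors of $\fe_2$. So subsection \ref{cross} applies with $\fm=\fd\fe_1$ and $\fn=\fe_2\fb$.

The function $F-F_0$ is supported on rough ideals with a medium divisor. We write these as $\fp_1\cdots\fp_k$, with $k\le6$ and the factors in non-decreasing order. We sort them into boundedly many classes, recording $k$, which consecutive factors coincide, and whether each subproduct is small, medium or large. On each class, $F$ is constant. Take $\fm$ to be a fixed medium subproduct and $\fn$ the complementary one. The conditions defining the class compare either the positions of two prime ideals, or a norm $\NN(\fm'\fn')$ with $U\in\{X^\theta,X^{1-\theta}\}$, where $\fm'$ and $\fn'$ are subproducts of $\fm$ and $\fn$. Since $\NN(\fm'\fn')\le U$ is equivalent to $\NN(\fm')\le\lfloor U/\NN(\fn')\rfloor$, subsection \ref{cross} applies again.
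\end{proof}

\subsection{The main term}
By \eqref{unfold}, $\omega(\fa)=f(\NN(\fa)/X)$ if $\fa$ is principal and coprime to $\fq$. The prime ideal theorem for ideal classes gives
$$
\sum_\fp\omega(\fp)\sim\mathcal M:=\frac X{h_\K\log X}\int_{\R}f(t)\,dt.
$$
The same theorem and partial summation evaluate the sum of $\omega(\fp_1\cdots\fp_k)$ over ordered tuples whose exponents $u_j=\log\NN(\fp_j)/\log X\ge1/7$ are restricted to a polytope. The result is $\mathcal M$ times
$$
\int\frac{du_1\cdots du_{k-1}}{u_1\cdots u_k}+o(1),\qquad u_k=1-u_1-\dots-u_{k-1},
$$
with the integral taken over that polytope. Rough ideals which are not square-free, or not coprime to $\fq$, number $O(X^{6/7+o(1)})$ and may be ignored.

Let $\fa$ be square-free and rough, without a medium divisor, and with $k\ge2$ prime factors. Of two complementary divisors exactly one is small, so the possibilities are as follows.
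\begin{center}
\begin{tabular}{c|ccccc}
$k$&2&3&3&4&5\\ \hline
$(k_1,k_2)$&$(1,0)$&$(3,0)$&$(2,1)$&$(4,3)$&$(5,10)$\\
$F(\fa)$&$0$&$-2$&$-3/5$&$-9/5$&$0$
\end{tabular}
\end{center}

If $F(\fa)=-2$, then $u_1,u_2,u_3\le3/7$. These conditions define a triangle of area $2/49$ in the $(u_1,u_2)$-plane. The function $\log(u_1u_2u_3)$ is concave, so $u_1u_2u_3$ is smallest at the vertices, where it equals $9/343$. These ideals therefore cause a loss of at most $(I_1+o(1))\mathcal M$, where
$$
I_1=2\cdot\frac1{3!}\cdot\frac2{49}\cdot\frac{343}9=\frac{14}{27}<0.519.
$$

In the other two negative cases, $F(\fa)=-\frac35k_2(\fa)$, and each small product of two primes has a cofactor with one or two prime factors. The loss is at most $(I_2+o(1))\mathcal M$, where
$$
I_2=\frac35\cdot\frac12\iint\limits_{\substack{u_1,u_2\ge1/7\\u_1+u_2\le3/7}}H(1-u_1-u_2)\frac{du_1du_2}{u_1u_2}
$$
and
$$
H(s):=\frac1s+\frac12\int_{1/7}^{s-1/7}\frac{dt}{t(s-t)}=\frac{1+\log(7s-1)}s.
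$$
For $s\ge4/7$, we have $s^2H'(s)=(7s-1)^{-1}-\log(7s-1)<0$, and so $H(s)\le\frac74(1+\log3)<3.7$. Moreover,
$$
\frac12\iint\frac{du_1du_2}{u_1u_2}=\frac12\int_1^2\frac{\log(3-u)}u\,du\le\frac12\int_1^2\frac{2-u}u\,du=\log2-\frac12<0.2.
$$
Hence $I_2<0.444$ and $I_1+I_2<0.963$. It follows that $\sum_\fa F_0(\fa)\omega(\fa)\ge0.03\,\mathcal M$ for large $X$. Together with \eqref{minorant} and Lemma \ref{compare}, this proves Theorem \ref{lower}.

\section{Conclusion}\label{conclusion}
By Theorem \ref{lower}, there are a prime element $q$ with $|\sigma_1(q)|\asymp|\sigma_2(q)|\asymp\sqrt X$ and a value of $v$ such that $q\equiv gv\bmod\fq$. Since $\gamma\fq\subseteq\OO$, the congruence in \eqref{lambda} shows that $\gamma q-\lambda v=p$ for some $p\in\OO$. Using \eqref{lambda}, \eqref{vsize} and then \eqref{theta}, \eqref{para}, we find
\begin{align*}
\Big|x-\frac pq\Big|\le|x-\gamma|+\Big|\frac{\lambda v}q\Big|
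&\ll Q^{-w}+Q^{-1/2}P^{J+3/2}X^{-1/2+o(1)}\\
&\ll X^{-1/2-\theta/2+w\kappa+o(1)}.
\end{align*}
Here $\NN(q)\asymp X\to\infty$, so $\nu(x)\ge\theta/2-w\kappa$. Letting $J\to\infty$ gives $\nu(x)\ge\theta/2$.

The last two conditions in \eqref{theta} say that $\theta\le(2w-1)/(2w+1)$ and $\theta\le(1-2\eta)/(2-2\eta)$. Both bounds are at least $1/3$, because $w\ge1$ and $\eta\le1/4$. Taking the supremum over the admissible $\theta$ proves Theorem \ref{main}.

\section{Dirichlet approximation: every pair is good}
We now prove Proposition \ref{allgood}. Constants may depend on $x$ and $\eta$.

\subsection{Two independent approximations}
We claim that for arbitrarily large $T$ there are $\K$-linearly independent pairs $(a_1,b_1),(a_2,b_2)\in\OO^2$ with
\begin{equation}\label{two}
|b_j|\ll T,\qquad|b_jx-a_j|\ll1/T\qquad(j=1,2).
\end{equation}
The lattice $\Gamma_T:=\{(b/T,\,T(bx-a)):a,b\in\OO\}\subseteq\R^4$ has covolume $D$. By Minkowski's theorem it has a non-zero vector of maximum norm at most some $C=C(\K)$.

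Suppose the claim fails. Then for every large $T$, the pairs $(a,b)$ giving vectors of norm at most $2C$ span a single $\K$-line. A pair giving norm at most $C$ at $T$ gives norm at most $2C$ throughout $[T/2,2T]$, so this line does not depend on $T$. It has an equation $a=\gamma_0b$, because non-zero vectors with $b=0$ have norm at least $T$.

Since $x\notin\K$, we may suppose that $x_2\ne\sigma_2(\gamma_0)$. Every non-zero vector coming from the line has two coordinates whose product has modulus $\NN(b)|x_2-\sigma_2(\gamma_0)|\gg1$. Hence the first minimum of $\Gamma_T$ is $\gg1$. By Minkowski's second theorem, $\Gamma_T$ has four independent vectors of bounded norm. They cannot all come from one $\K$-line, and this contradiction proves the claim.

\subsection{Reducing $Z$}
Take $T$ large, so that $b_1b_2\ne0$. Multiplying $(a_2,b_2)$ by the element $\sqrt D\in\OO$ if necessary, we may assume that $b_1,b_2$ are linearly independent over $\mathbb Q$. The index $m:=[\OO:\Z b_1+\Z b_2]$ then satisfies $m\ll T^2$.

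By \eqref{two}, the non-zero algebraic integer
$$
\vartheta:=a_1b_2-a_2b_1=b_1(b_2x-a_2)-b_2(b_1x-a_1)
$$
satisfies $|\vartheta|\ll1$. Hence $|\sigma_i(\vartheta)|\gg1$, and so $\max\{|\sigma_i(b_1)|,|\sigma_i(b_2)|\}\gg T$ for $i=1,2$.

Fix a natural number $n\ge1/\eta$. For $1\le j\le n+2$, put $\alpha_j:=a_1+ja_2$ and $\beta_j:=b_1+jb_2$. For each $i$, at most one of the numbers $|\sigma_i(\beta_j)|$ is less than a sufficiently small constant times $T$. We keep $n$ indices $j$ with $|\sigma_1(\beta_j)|\asymp|\sigma_2(\beta_j)|\asymp T$ and put $\gamma_j:=\alpha_j/\beta_j$. The ideal $(\alpha_j,\beta_j)$ contains $\vartheta$, so
$$
Q(\gamma_j)\asymp T^2\quad\mbox{ and }\quad|x-\gamma_j|\ll T^{-2}.
$$

The integer $Z_j:=Z(\gamma_j)$ divides $\beta_j$, and hence divides $m=[\OO:\Z\beta_j+\Z b_2]$. For $j\ne k$, the number $\gcd(Z_j,Z_k)$ divides $(j-k)b_1$ and $(j-k)b_2$. It therefore divides $(j-k)\vartheta$ and is bounded. Consequently $\prod_jZ_j\ll m\ll T^2$, and one of our indices satisfies $Z_j\ll T^{2/n}\ll Q(\gamma_j)^\eta$. This proves Proposition \ref{allgood}.

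\section{Almost all points on a line}
Finally, we prove Theorem \ref{lines}. Of the objects in section \ref{setup}, only $W$ is used here, and $X$ now runs through the powers of $2$. After interchanging the embeddings if necessary, we parametrize $\mathcal L$ as
$$
x(t)=x(0)+t(s,1),\qquad|s|\le1.
$$

\subsection{Exceptionally good approximations are rare}

\begin{Lemma}\label{rare}
Let $I$ be a bounded interval, $B\ge2$ and $0<E\le1/B$. The set of $t\in I$ for which there are $a,b\in\OO$ with $0<|b|\le B$ and $|bx(t)-a|\le E$ has measure $O_I(EB\log^2B)$.
\end{Lemma}

\begin{proof}
We have $1/B\le|\sigma_i(b)|\le B$. It therefore suffices to prove the bound $O(EB)$ under the extra condition $B_i\le|\sigma_i(b)|<2B_i$, where $1/B\le B_i\le B$. Put
$$
T:=B_1B_2,\qquad l:=\min\Big\{\frac E{B_2},\frac E{|s|B_1}\Big\},\qquad h:=\frac E{B_1}+\frac{|s|E}{B_2},
$$
omitting the second entry of the minimum if $s=0$. Then
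\begin{equation}\label{lh}
l\le EB,\qquad lh\le2E^2/T,\qquad|s|^{1/2}l\le E/T^{1/2}.
\end{equation}

A fraction $\gamma=a/b$ accounts only for those $t$ with $|x_i(t)-\sigma_i(\gamma)|\le E/B_i$ for $i=1,2$. They form a set of measure at most $2l$. If this set meets $I$, then $\gamma=x(t')+(y,0)$, where $t'$ is within distance $1$ of $I$ and $|y|\le h$. If two distinct such fractions $\gamma,\gamma'$ have parameters $t'$ at distance $u$, then
$$
(4T)^{-2}\le\NN(\gamma-\gamma')\le u(2h+|s|u).
$$
So there are $O(1+T^2h+T|s|^{1/2})$ fractions. By \eqref{lh}, the total measure is $\ll EB+E^2T+ET^{1/2}\ll EB$.
\end{proof}

If $\nu(x(t))>1/2$, then choosing balanced denominators shows that, for some $\varepsilon>0$ and infinitely many powers $B$ of $2$, the number $t$ satisfies the condition of Lemma \ref{rare} with $E=B^{-1-\varepsilon}$. By the Borel--Cantelli lemma, $\nu(x(t))\le1/2$ for almost all $t$.

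\subsection{The first moment}
For the opposite inequality, fix $0<\varepsilon<1/10$, put $r:=X^{-1+\varepsilon}$, and define
$$
R(t):=\sum_qW(q/\sqrt X)\sum_{p\in\OO}W\Big(\frac{x(t)-p/q}r\Big),
$$
where $q$ runs over the prime elements. By Poisson summation, the inner sum equals
$$
\frac{r^2\NN(q)}{\sqrt D}\sum_{y\in q\OO^*}\hat W(ry)\,e(\Tr(yx(t))).
$$

We integrate against a fixed smooth, compactly supported function $\phi\ge0$, not identically zero. By \eqref{unfold} and the prime ideal theorem, the terms $y=0$ contribute $\asymp X^{2\varepsilon}(\log X)^{-1}\int\phi$, with constants independent of $\phi$. A non-zero $y\in\OO^*$ occurs for $O(\log(2+|y|))$ of the elements $q$. The remaining terms thus contribute
$$
\ll_\phi r^2X\sum_{y\in\OO^*}\frac{\log(2+|y|)}{(1+r|y|)^{10}(1+|sy_1+y_2|)^{10}}\ll rX\log X=X^\varepsilon\log X,
$$
where we have compared the sum with an integral. For $X$ large in terms of $\phi$, we conclude that
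\begin{equation}\label{first}
\int R\phi\gg\frac{X^{2\varepsilon}}{\log X}\int\phi,
\end{equation}
with a constant independent of $\phi$.

\subsection{An upper bound sieve}
Let $\mathcal B$ be the set in Lemma \ref{rare}, where $I$ contains the support of $\phi$, $B=X^{1/2-4\varepsilon/5}$ and $E=X^{-1/2+\varepsilon/5}$. Its measure is $O_\phi(X^{-\varepsilon/2})$. We claim that
\begin{equation}\label{upper}
R(t)\ll_\varepsilon\frac{X^{2\varepsilon}}{\log X}\quad\mbox{ for }t\in I\setminus\mathcal B,
\end{equation}
with a constant independent of $I$.

Write $x=x(t)$ and $\delta:=r\sqrt X$. There is a fixed smooth, compactly supported $W_1\ge0$ such that $W((x-p/q)/r)\le W_1((qx-p)/\delta)$ whenever $W(q/\sqrt X)\ne0$. Let $\lambda_\fe$ be Selberg's sieve weights supported on $\NN(\fe)\le X^{\varepsilon/20}$, so that
$$
\lambda_\OO=1,\qquad|\lambda_\fe|\le1,\qquad\sum_{\fe_1,\fe_2}\frac{\lambda_{\fe_1}\lambda_{\fe_2}}{\NN(\fe_1\cap\fe_2)}\ll_\varepsilon\frac1{\log X}.
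$$
Then
$$
R(t)\le\sum_{z\in\OO}\Big(\sum_{\fe\mid z}\lambda_\fe\Big)^2W(z/\sqrt X)\sum_{p\in\OO}W_1\Big(\frac{zx-p}\delta\Big).
$$
For $\fe=\fe_1\cap\fe_2$, Poisson summation in both variables gives
$$
\sum_{z\in\fe}\sum_{p\in\OO}W(z/\sqrt X)W_1\Big(\frac{zx-p}\delta\Big)=\frac{X^{2\varepsilon}}{D\,\NN(\fe)}\sum_{h\in\OO^*}\sum_{k\in\fe^*}\hat W_1(\delta h)\,\hat W\big(\sqrt X(k-hx)\big).
$$

Up to an error $O(X^{-10})$, only the terms with $|h|\le X^{\varepsilon/20}/\delta$ and $|k-hx|\le X^{\varepsilon/20-1/2}$ matter. Among these, $h=0$ forces $k=0$. A term with $h\ne0$ would give elements $b:=D\NN(\fe)h$ and $a:=D\NN(\fe)k$ of $\OO$ with $0<|b|\le B$ and $|bx-a|\le E$, contrary to $t\notin\mathcal B$. So only $h=k=0$ remains, and \eqref{upper} follows.

\subsection{Full measure}
The set $\mathcal B$ contributes little to \eqref{first}. Indeed, the terms of $R$ with $q\mid p$ contribute $O_\phi(rX)$ to the whole integral, because only $O_\phi(1)$ points of $\OO$ lie near $x(I)$. In the other terms, each fraction $p/q$ occurs $O(1)$ times, and distinct fractions are at distance at least $1/X$. These terms therefore add up to $O((rX)^2)$ for every $t$. Thus
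$$
\int_{\mathcal B}R\phi\ll_\phi X^\varepsilon+X^{2\varepsilon}X^{-\varepsilon/2}.
$$

Let $\mathcal U_X:=\{t:R(t)>0\}$. By the last estimate, \eqref{first} and \eqref{upper}, we have $\int_{\mathcal U_X}\phi\ge c_\varepsilon\int\phi$ for all large $X$, where $c_\varepsilon>0$ does not depend on $\phi$. By Fatou's lemma applied to the complements, the set $\mathcal U$ of all $t$ lying in infinitely many $\mathcal U_X$ also satisfies $\int_{\mathcal U}\phi\ge c_\varepsilon\int\phi$. As $\phi$ is arbitrary, the Lebesgue density theorem shows that $\mathcal U$ has full measure.

For $t\in\mathcal U$ there are prime elements $q$ of arbitrarily large norm and $p\in\OO$ with $|x(t)-p/q|\ll\NN(q)^{-1+\varepsilon}$. Hence $\nu(x(t))\ge1/2-\varepsilon$. Letting $\varepsilon\to0$ along a sequence completes the proof of Theorem \ref{lines}.

\end{document}
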